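\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\nW}[1]{\left\|#1\right\|_W}
\DeclareMathOperator{\dist}{dist}

\title{Optimal eigenvalue estimates for the resolvent\\ of a power-bounded matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest resolvent of an $n\times n$ matrix that has given eigenvalues and is power-bounded in an arbitrary norm. At a point of the unit circle we show that, for every spectrum, it is governed by the derivative of the associated Blaschke product. The dimension enters only through a term of order $\log n$, whose sharp coefficient we find. It follows that on and outside the circle the optimal bound for Hilbert space contractions extends to power-bounded matrices at the cost of a factor $(1/\pi+o(1))\log n$, and that $1/\pi$ is best possible. On the closed disk we replace an estimate of O.~Szehr by one that uses the same spectral data and has the optimal order in all of them simultaneously. The exponent of $n$ is half the harmonic measure of an arc. We close with an application to Markov chains.
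\end{abstract}

\tableofcontents

\section{Introduction}

This article gives sharp resolvent estimates for matrices $A$ with $\sup_{k\ge0}\|A^k\|\le C$ in some norm. Our object is the best constant in
\begin{equation}\label{best}
\|(\zeta-A)^{-1}\|\le C\,R(\zeta,m),
\end{equation}
where $m=\prod_i(z-\lambda_i)$ is a given polynomial of degree at most $n$ that annihilates $A$.

Section~\ref{circle} treats $|\zeta|=1$. Writing $d=\min_i|\zeta-\lambda_i|$, we show that, up to terms of lower order,
\[
\sum_i\frac{1-|\lambda_i|^2}{|\zeta-\lambda_i|^2}\ \le\ R(\zeta,m)\ \le\ \sum_i\frac{1-|\lambda_i|^2}{|\zeta-\lambda_i|^2}+\frac{\sqrt{4-d^2}}{2\pi d}\,\log n
\]
for every spectrum. It is tempting to conjecture that $\log n$ can be replaced by a constant. Power-bounded matrices would then obey the same estimate on the circle as Hilbert space contractions with the same eigenvalues, up to an absolute factor. We disprove this by showing that even the coefficient of $\log n$ is optimal. Section~\ref{disk} treats the whole closed disk and gives an upper bound together with examples of the same order.

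Estimates of type \eqref{best} were obtained by Davies and Simon \cite{DS}, Nikolski \cite{Ni} and Zarouf \cite{Za}. Szehr \cite[Theorem IV.1]{Sz} unified and strengthened them, and Szehr and Zarouf \cite{SZ} lowered his constant on the circle. For $\zeta=0$ the problem goes back to Sch\"affer \cite{Sch}, whose bound $|\det A|\,\|A^{-1}\|\le\sqrt{en}$ for contractions was recently shown to be asymptotically exact \cite{HSZ}. These bounds carry a factor between $\sqrt n$ and $n$ for every spectrum. We find out how much of this factor is needed.

As in \cite{Ni,Sz}, we pass to an interpolation problem in the Wiener algebra and use a Blaschke product with contracted zeros. We multiply it by an outer function that damps it on the arc next to the spectrum. On the remaining arc we remove its linear phase before estimating. For the lower bounds we use duality and van der Corput's lemma, as in \cite{SZ,HSZ}, together with discrepancy theory, which lets $n$ eigenvalues imitate the outer function. This last step plays the role of the power sum estimates in \cite{GMP}. We do not compute the absolute constants in the error terms. Section~\ref{markov} records a consequence for Markov chains.

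\section{Preliminaries}

\subsection{Notation}

Let $\DD$ be the open unit disk and $\TT$ its boundary. Points of $\TT$ are written $z=e^{i\theta}$ with $|\theta|\le\pi$, and $D$ is the derivative in $\theta$. The zeros $\lambda_i$ of the monic polynomial $m$ lie in $\overline\DD$, are listed with multiplicity, and form the set $\sigma(m)$. Throughout,
\[
\deg m\le n,\qquad \ell=\log(en),\qquad b_\lambda(z)=\frac{z-\lambda}{1-\bar\lambda z},\qquad B=\prod_ib_{\lambda_i}.
\]
For $|\lambda|=1$ the factor $b_\lambda$ is a unimodular constant. The letters $K,c$ denote positive constants that may change from line to line. We write $x\lesssim y$ for $x\le Ky$, and $x\asymp y$ if also $y\lesssim x$. Constants are absolute, except that under a hypothesis $\alpha\le\alpha_0$ they may depend on $\alpha_0$.

For a function $F$ on $\TT$ put $\nW F=\sum_{k\in\mathbb Z}|\hat F(k)|$. The Wiener algebra $W$ consists of the functions in the disk algebra for which this norm is finite.

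\subsection{Model operators and interpolation}

For $\zeta\notin\sigma(m)$ let $R(\zeta,m)$ be the least constant for which \eqref{best} holds for all power-bounded matrices with $m(A)=0$ and all norms. It does not decrease when $m$ is replaced by a multiple. It is unchanged when $\zeta$ and $\sigma(m)$ are rotated together, so in proofs we take $\zeta\ge0$.

If $\sigma(m)\subset\DD$, let $M_B$ be the compression of multiplication by $z$ to the model space $H_2\ominus BH_2$, and put
\[
H(\zeta,m)=\|(\zeta-M_B)^{-1}\|.
\]
By \cite[Theorem III.2]{Sz} this is the largest resolvent norm of a Hilbert space contraction with minimal polynomial $m$.

We call $g\in W$ a \emph{representative} for $(\zeta,m)$ if
\[
h=g-(\zeta-z)^{-1}
\]
vanishes on $\sigma(m)$, with full multiplicity at the zeros in $\DD$. The letter $h$ always has this meaning. The next lemma is known \cite{Ni,Sz}.

\begin{lemma}\label{rep}
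We have $R(\zeta,m)\le\inf\nW g$, where $g$ runs over the representatives. Equality holds if $\sigma(m)\subset\DD$, and is then attained by a contraction for an induced norm.
\end{lemma}

\begin{proof}
Unimodular eigenvalues of a power-bounded matrix are semisimple. The Jordan form therefore gives $(\zeta-A)^{-1}=\sum_k\hat g(k)A^k$, which proves the inequality. For equality take multiplication by $z$ on $W/mW$, a contraction on a space of dimension $\deg m$. Its resolvent maps the class of $1$ to a class consisting of representatives.
\end{proof}

If $g$ is a representative for $(\zeta,m)$ and $|\xi-\zeta|\nW g\le\frac12$, then
\begin{equation}\label{neumann}
\frac{g}{1+(\xi-\zeta)g}\quad\text{is a representative for $(\xi,m)$ of norm at most }2\nW g.
\end{equation}
Wiener norms will be estimated by a form of Carlson's inequality.

\begin{lemma}\label{carlson}
Let $0<s\le2$ and $\mu\ge1$. If $F$ is Lipschitz on $\TT$ with $|F|\le(s+|\theta|)^{-1}$ and $|DF|\le\mu s^{-1}(s+|\theta|)^{-1}$, then $\nW F\lesssim\sqrt\mu/s$.
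\end{lemma}

\begin{proof}
Put $\beta=\mu/s\ge\frac12$. By the Cauchy--Schwarz inequality and Plancherel's identity,
\[
\nW F^2\le\Big(\sum_{k\in\mathbb Z}\frac1{\beta^2+k^2}\Big)\big(\beta^2\|F\|_{L^2}^2+\|DF\|_{L^2}^2\big)\lesssim\frac1\beta\cdot\frac{\beta^2}s.\qedhere
\]
\end{proof}

\subsection{The spectral gap}\label{gapsec}

Fix $\zeta\in[0,1]$ and $\alpha\in[0,\pi]$ with $(\zeta,\alpha)\ne(1,0)$. Set
\begin{gather*}
\rho=1-\zeta,\qquad d=|1-\zeta e^{i\alpha}|,\qquad t=d/\rho\in[1,\infty],\\
\Omega=\Omega(\zeta,\alpha)=\{\lambda\in\overline\DD:\ 2\operatorname{Re}\lambda+\zeta(1-|\lambda|^2)\le2\cos\alpha\}.
\end{gather*}
For $\zeta>0$ the condition $\lambda\in\Omega$ means $|1-\zeta\lambda|\ge d$. Thus, given $m$, one can choose $\alpha$ so that $d=\min_i|1-\zeta\lambda_i|$, which is the parameter of \cite{Sz}. Note that $\Omega(1,\alpha)\subset\Omega(\zeta,\alpha)$.

Let $J=\{e^{i\theta}:|\theta|<\alpha\}$ and $E=\TT\setminus J$. The harmonic measure of $E$ at $\zeta$ is
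\[
\omega=\frac2\pi\arctan\Big(\frac{1-\zeta}{1+\zeta}\cot\frac\alpha2\Big).
\]
Elementary estimates give
\begin{equation}\label{geo}
|\zeta-e^{i\theta}|\asymp\rho+|\theta|,\qquad d\asymp\rho+\alpha,\qquad\omega\lesssim1/t,\qquad1-\omega\lesssim\alpha/d.
\end{equation}
In particular $t^\omega\lesssim1$ for $\zeta<1$. For $\sigma(m)\subset\Omega$ we put
\[
L=\sum_i\frac{1-|\lambda_i|^2}{|1-\zeta\lambda_i|^2},\qquad X=dL.
\]
Each zero contributes at most $2$ to $X$, so $X\le2n$. Moreover, term by term,
\begin{equation}\label{XB}
(1+\zeta)X/t=\sum_i\big(1-|b_{\lambda_i}(\zeta)|^2\big)\le2\log(1/|B(\zeta)|).
\end{equation}

Let $Q=(\cos\theta-\cos\alpha)/d^2$. On $J$ this function decreases with $|\theta|$, satisfies $0<Q\lesssim1$, and
\begin{equation}\label{gap}
|z-\lambda|\ge Q\,|1-\zeta\lambda|\ge Qd\qquad(z\in J,\ \lambda\in\Omega).
\end{equation}
This is clear for $\zeta=0$. For $\zeta>0$ it follows from
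\[
\zeta|z-\lambda|\ge|1-\zeta\lambda|\Big(1-\frac{|1-\zeta z|}d\Big)\ge|1-\zeta\lambda|\,\frac{d^2-|1-\zeta z|^2}{2d^2}=\zeta Q\,|1-\zeta\lambda|.
\]

Two auxiliary functions, with parameters $0<s\le2$ and $\gamma\ge0$, occur in all proofs:
\[
p(z)=\frac s{1+s-z},\qquad G(z)=\exp\Big(-\gamma\int_E\frac{w+z}{w-z}\,\frac{|dw|}{2\pi}\Big).
\]
The Taylor coefficients of $p$ are positive with sum $1$, and $|p(re^{i\theta})|\lesssim s/(s+|\theta|)$ for $r\le1$. The function $G$ continues holomorphically across $\TT\setminus\{e^{\pm i\alpha}\}$. Its modulus is $1$ on $J$, is $e^{-\gamma}$ inside $E$, and lies between these values in $\DD$. We have $G(\zeta)=e^{-\gamma\omega}$. Differentiating the integral gives $D\log G=i\gamma v$ on $\TT$, where
\begin{equation}\label{v}
v(\theta)=\frac{\sin\alpha}{\pi(\cos\theta-\cos\alpha)},\qquad|v|\lesssim\frac1{d|Q|},\qquad|v'|\lesssim\frac{|\theta|}{d^3Q^2}.
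\end{equation}
If $\zeta=1$, then $d=2\sin(\alpha/2)\le\alpha$, $v(0)=\sqrt{4-d^2}/(\pi d)$, and $Q\ge\frac14$ for $|\theta|\le\alpha/2$.

\section{The resolvent on the unit circle}\label{circle}

We first recall the strongest earlier estimates for an arbitrary norm.

\begin{theorem}[\cite{Sz,SZ}]\label{old}
Let $|\zeta|=1$ and $d=\dist(\zeta,\sigma(m))$. Then $R(\zeta,m)\le\sqrt{16e-4}\;n/d$, and the constant can be lowered to $\frac32\sqrt{e^2-1}$.
\end{theorem}

The order $n/d$ is attained by certain Hilbert space contractions \cite{DS}. Our first result shows what replaces it for an individual spectrum.

\begin{theorem}\label{main1}
Let $|\zeta|=1$ and $0<d\le\dist(\zeta,\sigma(m))$, and let
\[
L=|B'(\zeta)|=\sum_i\frac{1-|\lambda_i|^2}{|\zeta-\lambda_i|^2}.
\]
\begin{enumerate}
\item For every real $\xi\ge1$,
\[
R(\xi\zeta,m)\le L+\frac{\sqrt{4-d^2}}{2\pi d}\log n+K\,\frac{\sqrt{dL}+\ell^{1/3}}d.
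\]
\item Conversely, $R(\zeta,m)\ge L-K(1+dL)^{2/3}/d$.
\end{enumerate}
\end{theorem}

Hence $R(\zeta,m)/|B'(\zeta)|\to1$ along every sequence of spectra with $dL/\ell\to\infty$. Since $dL\le2n$, the upper bound is below that of Theorem~\ref{old} for all spectra once $n$ is large. The gain can be considerable: for $|\det A|\ge\frac12$ and $d\ge1$, the order $n$ drops to $\log n$. The logarithmic term is optimal.

\begin{proposition}\label{sharp}
Fix $\alpha_0\in(0,\pi)$. Let $|\zeta|=1$, $n\ge2$, $d=2\sin(\alpha/2)$ with $0<\alpha\le\alpha_0$, and $0\le x\le cn$. There is an $m$ with $\deg m\le n$, $\sigma(m)\subset\DD$, $\dist(\zeta,\sigma(m))\ge d$ and $x-2\le dL\le x+1/\ell$ such that
\[
R(\zeta,m)\ge L+\frac{\sqrt{4-d^2}}{2\pi d}\log n-K\,\frac{(x+\ell)^{2/3}}d.
\]
\end{proposition}

These statements give the price of passing from Hilbert space contractions to power-bounded matrices with the same spectrum.

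\begin{corollary}\label{hilbert}
If $\sigma(m)\subset\DD$ and $|\zeta|\ge1$, then
\[
R(\zeta,m)\le\Big(\frac1\pi\log n+K\ell^{1/3}\Big)H(\zeta,m).
\]
For every $n\ge2$ some such $m$ has $R(1,m)\ge\big(\frac1\pi\log n-K\ell^{2/3}\big)H(1,m)$.
\end{corollary}

Subsection~\ref{upper} proves the upper bound. Subsection~\ref{arcsec} constructs the eigenvalues of the examples, and Subsection~\ref{lower} proves the remaining assertions.

\subsection{A representative of small Wiener norm}\label{upper}

The following construction will also serve in Section~\ref{disk}, so we allow any $\zeta\in[0,1]$.

\begin{lemma}\label{constr}
Let $\sigma(m)\subset\Omega$, $0\le\gamma\le n$, and let $\tau\in[1,t]$ be finite. Put $s=d/\tau$ and $M=\tau^2+X+\gamma/\tau$. There are an integer $N\ge0$ and a function $f$ in the disk algebra, vanishing on $\sigma(m)$ with full multiplicity in $\DD$, such that:
\begin{enumerate}
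\item[(i)] $|f(\zeta)|\gtrsim e^{-\gamma\omega}|B(\zeta)|$;
\item[(ii)] $\nW{f\one_E/(\zeta-z)}\lesssim e^{-\gamma}\sqrt n/d$;
\item[(iii)] $f_J=z^{-N}f\one_J$ is Lipschitz on $\TT$, with $|f_J|\lesssim1$ and $|Df_J|\lesssim M/(\tau^2s)$;
\item[(iv)] if $\zeta=1$ and $M\le3\tau^2$, then $N\le L+\gamma v(0)$ and $|D^2f_J|\lesssim s^{-2}$ for $|\theta|\le s/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=(1-d/(4n))^{1/2}$ and define
\[
\tilde B(z)=\prod_ib_{r\lambda_i}(rz),\qquad q(z)=\frac{(z-e^{i\alpha})(z-e^{-i\alpha})}{(1+d-z)^2},\qquad f=\tilde B\,G\,q^3p^2.
\]
A factor vanishing at the ends of the arc is the device of M.~Riesz's proof of Fatou's theorem. Here it makes $f$ continuous on $\overline\DD$, and $f\one_E$ and $f\one_J$ continuous on $\TT$. Since $|1+d-z|\asymp d+|\theta|$ and $\alpha\lesssim d$, we have on $\TT$
\begin{equation}\label{q}
|q|\lesssim\min\{1,|Q|\},\qquad|D^kq|\lesssim d^{-k},\qquad|D^kp|\lesssim(s+|\theta|)^{-k}\qquad(k=1,2).
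\end{equation}

(i) We have $r^{2n}\ge\frac12$ and $|1-r^2\zeta\lambda_i|\le(1+\frac1{4n})|1-\zeta\lambda_i|$, so $|\tilde B(\zeta)|\gtrsim|B(\zeta)|$. Also $q(\zeta)=d^2/(d+\rho)^2\ge\frac14$, and $p(\zeta)\ge\frac12$ because $s\ge\rho$.

(ii) On $\TT$ we have $|\tilde B|\le1$, and the Schwarz--Pick lemma gives $|D\tilde B|\le1/(1-r^2)=4n/d$. On $E$ we have $s+|\theta|\gtrsim d$. So \eqref{v} and \eqref{q} give $|f|\lesssim e^{-\gamma}$ and $|Df|\lesssim e^{-\gamma}n/d$ there. As $|\zeta-z|\asymp d+|\theta|$ on $E$, Lemma~\ref{carlson} applies at scale $d$ with $\mu=n$.

(iii) If $J$ is empty, take $N=0$. Otherwise we use
\[
D\log\tilde B=iz\sum_j\Big(\frac1{z-\lambda_j}+\frac{r^2\bar\lambda_j}{1-r^2\bar\lambda_jz}\Big)=iz\sum_j\frac{1-r^2|\lambda_j|^2}{(z-\lambda_j)(1-r^2\bar\lambda_jz)}.
\]
On $\TT$ we have $|1-r^2\bar\lambda z|=|z-r^2\lambda|\ge|z-\lambda|/2$. Hence \eqref{gap} yields, on $J$,
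\begin{equation}\label{second}
|D^2\log\tilde B|\lesssim\sum_j\frac{1-r^2|\lambda_j|^2}{|z-\lambda_j|^3}\le\frac{X+1}{d^2Q^3}.
\end{equation}
Comparing the first expression for $D\log\tilde B$ with its value for $r=1$, we get at $\theta=0$
\[
\big|D\log\tilde B-i|B'(1)|\big|\le\sum_j\frac{2(1-r^2)}{|1-\lambda_j|^2}\le\frac1{d\,Q(0)^2}.
\]
Put $N=\lfloor|B'(1)|+\gamma v(0)\rfloor$ and $S=z^{-N}\tilde BG$. We integrate \eqref{second} and the bound for $v'$ from $0$ to $\theta$, using the monotonicity of $Q$. This gives
\begin{equation}\label{first}
|D\log S|\lesssim\frac1{Q^3}\Big(\frac1d+\frac{(X+1)|\theta|}{d^2}+\frac{\gamma\theta^2}{d^3}\Big)\lesssim\frac1{Q^3}\,\frac M{\tau^2s}\Big(1+\frac{|\theta|}s\Big)^2.
\end{equation}
On $J$ we have $f_J=Sq^3p^2$, $|S|\le1$ and $|q^3p^2|\lesssim Q^3(1+|\theta|/s)^{-2}$. So \eqref{q} and \eqref{first} imply (iii).

(iv) Now $|B'(1)|=L$. For $|\theta|\le s/2$ we have $Q\ge\frac14$, so $|D\log S|\lesssim1/s$ and
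\[
|D^2\log S|\lesssim\frac{X+1}{d^2}+\frac{\gamma s}{d^3}\lesssim s^{-2}.
\]
Together with \eqref{q} this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}, assertion 1]
Let $\zeta=1$ and $d=2\sin(\alpha/2)$. Apply Lemma~\ref{constr} with $\gamma=\frac12\log n$ and $\tau=\sqrt{1+X}+\gamma^{1/3}$, so that $M\le3\tau^2$. Consider
\[
F=\frac{f(1)-f_J}{1-z}.
\]
By (iii), $|F|\lesssim1/(s+|\theta|)$ everywhere, and $|DF|\lesssim1/(s|\theta|)$ for $|\theta|\ge s/2$. For $|\theta|\le s/2$ write
\[
F=\frac{\theta}{e^{i\theta}-1}\int_0^1(Df_J)(e^{iy\theta})\,dy.
\]
Then (iii) and (iv) give $|DF|\lesssim s^{-2}$. Lemma~\ref{carlson} shows that $\nW F\lesssim1/s=\tau/d$. By (i) and (ii), the disk algebra function
\[
g_1=\frac{z^N-f/f(1)}{1-z}=\frac1{f(1)}\Big(z^NF-\frac{f\one_E}{1-z}\Big)
\]
has $\nW{g_1}\lesssim\tau/d$. It interpolates $z^N/(1-z)$ on the zeros of $m$. Therefore
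\[
g=\sum_{k=0}^{N-1}\xi^{-k-1}z^k+\xi^{-N}\,\frac{1-z}{\xi-z}\,g_1
\]
is a representative for $(\xi,m)$. Since $\nW{(1-z)/(\xi-z)}\le2$, we obtain
\begin{equation}\label{gbound}
\nW g\le N+K\tau/d\le L+\tfrac12v(0)\log n+K\tau/d.
\end{equation}
Lemma~\ref{rep} finishes the proof.
\end{proof}

\subsection{Replacing an arc by finitely many eigenvalues}\label{arcsec}

We use the partial colouring theorem of Lovett and Meka \cite[Theorem 4]{LM}. Letting its approximation parameter tend to zero, it takes the following form by compactness.

\begin{quote}
Let finitely many $v_i\in\mathbb R^u$ and $c_i\ge0$ satisfy $\sum_ie^{-c_i^2/16}\le u/16$, and let $y_0\in[-1,1]^u$. Then some $y\in[-1,1]^u$ has at least $u/2$ coordinates equal to $\pm1$ and satisfies $|\langle y-y_0,v_i\rangle|\le c_i\|v_i\|_2$ for all $i$.
\end{quote}

Repeated halving, a standard technique (see e.g.\ \cite{RR}), turns this into a quadrature rule.

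\begin{lemma}\label{quad}
Let $\mu$ be a probability measure on $S$ and $\nu\ge1$ an integer. Let $f_i$ be countably many measurable functions with $|f_i|\le1$, and let $\beta_i\ge1$ satisfy $\sum_ie^{-\beta_i}\le\nu$. There is a list of at most $\nu$ points $\theta_k\in S$ such that, for all $i$,
\[
\Big|\int f_i\,d\mu-\frac1\nu\sum_kf_i(\theta_k)\Big|\lesssim\sqrt{\beta_i/\nu}.
\]
\end{lemma}

\begin{proof}
The assertion is trivial for indices with $\beta_i\ge\nu$, and only finitely many others exist.

Consider a list of at most $P$ points, where $P\ge\nu$. We assign signs to them as follows. Start from $y=0$ and apply the colouring theorem repeatedly to the $u$ coordinates that are not yet $\pm1$. As vectors use the real and imaginary parts of $(f_i(\theta_k))_k$, with $c_i^2=16(\beta_i+\log^+(32\nu/u))$. In step $l=0,1,\dots$ we have $u\le2^{-l}P$, so the error is at most
\[
c_i\sqrt u\lesssim\sqrt{\beta_iu}+(u\nu)^{1/4}\lesssim2^{-l/4}\sqrt{\beta_iP}.
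\]
The final signs therefore satisfy $|\sum_k\pm f_i(\theta_k)|\lesssim\sqrt{\beta_iP}$. Keep the smaller sign class. It has at most $P/2$ points, and replacing $\frac1P\sum_{\rm all}f_i$ by $\frac2P\sum_{\rm kept}f_i$ causes an error $\lesssim\sqrt{\beta_i/P}$.

By the law of large numbers, for large $j$ some list of $P=2^j\nu$ points has averages within $\nu^{-1/2}$ of the finitely many integrals. Halve it $j$ times and sum the errors.
\end{proof}

In the rest of this subsection $\zeta\in[0,1]$ and $\alpha\le\alpha_0<\pi$. Put $K_0=4\tan\frac{\alpha_0+\pi}4$. Then
\begin{equation}\label{inside}
re^{i\theta}\in\Omega\qquad\text{if }\tfrac12\le r\le1\text{ and }\alpha+K_0(1-r)\le|\theta|\le\pi.
\end{equation}
This is trivial for $\alpha=0$. For $\alpha>0$ we have
\[
\log\frac{1-\cos\theta}{1-\cos\alpha}=\int_\alpha^{|\theta|}\cot\frac y2\,dy\ge\frac{|\theta|-\alpha}2\cot\frac{\alpha_0+\pi}4\ge\log\frac1r,
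\]
so $|1-re^{i\theta}|^2\ge2r(1-\cos\theta)\ge|1-e^{i\alpha}|^2$, and the point lies in $\Omega(1,\alpha)$.

Our examples have two kinds of eigenvalues. The first is the multiple eigenvalue
\[
\lambda_0=(1-c_0d)e^{i\theta_0},\qquad\theta_0=\alpha+\eta d,\qquad\eta=\frac{\pi-\alpha_0}4,\qquad c_0=\frac\eta{K_0}<\frac14.
\]
It lies in $\Omega$ by \eqref{inside}. We have $|1-\zeta\lambda_0|\asymp d$ and $|\zeta-\lambda_0|\ge\operatorname{Im}\lambda_0\gtrsim d$. So $b=b_{\lambda_0}$ satisfies $|b(\zeta)|\gtrsim1$, and each copy of $\lambda_0$ contributes an amount $x_0\in[c,2]$ to $X$. The second kind comes from the next lemma.

\begin{lemma}\label{arc}
Let $\nu\ge1$ be an integer, $0<\varepsilon\le c_0/2$, $r=1-\varepsilon d/\nu$ and $U=\{r'z:r\le r'\le1,\ z\in E\}$. Let $\psi$ be holomorphic near $U\setminus\{e^{\pm i\alpha}\}$ and satisfy $|\psi(r'e^{i\theta})|\le V(1+|\theta|/d)^{-4}$ on that set. Then there are $\nu$ distinct points of modulus $r$ in $U\cap\Omega$, called nodes, such that
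\[
\Big|\int_Eh\psi\,dz\Big|\lesssim\frac V{\sqrt{\varepsilon\nu}}\,\big(1+d\nW g\big)
\]
whenever $g\in W$ and $h=g-(\zeta-z)^{-1}$ vanishes at the nodes.
\end{lemma}

\begin{proof}
On $U$ we have $|\zeta-z|\ge d/2$, so $|h|\le\nW g+2/d$. By Cauchy's theorem we may replace $E$ by $rE$ and two radial segments. Let $S=\{\theta:\alpha+K_0(1-r)\le|\theta|\le\pi\}$. The part of the new path outside $\{re^{i\theta}:\theta\in S\}$ has length $\lesssim d/\nu$, and its contribution is within the claimed bound.

Put $w=(1+|\theta|/d)^{-2}$, $Z=\int_Sw\,d\theta\le2d$, and $d\mu=w\,d\theta/Z$ on $S$. The remaining integral equals
\[
VZ\int h(re^{i\theta})\chi\,d\mu,\qquad\text{where}\quad\chi=\frac{ire^{i\theta}\psi(re^{i\theta})}{Vw},\quad|\chi|\le w.
\]
We apply Lemma~\ref{quad} to the function $\frac d2\chi/(\zeta-re^{i\theta})$ with $\beta=1$, together with the functions
\[
\tfrac14(1+|a|)^2\,\chi\,\one_{[ad,(a+1)d)}(\theta)\,e^{il\theta/d}\,(\theta/d-a)^j,\qquad\beta_{a,l,j}=3+|a|+j+l/\nu,
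\]
where $a\in\mathbb Z$ and $l,j$ are nonnegative integers. All these functions are bounded by $1$, and $\sum e^{-\beta}\le e^{-1}+4e^{-3}(\nu+1)\le\nu$.

Let $\mathcal E(F)$ be the quadrature error for $F\chi$. Given an integer $k\ge0$, write $kd=l+y$ with $l$ an integer and $0\le y<1$. On $[ad,(a+1)d)$,
\[
e^{ik\theta}=e^{iya}e^{il\theta/d}\sum_{j\ge0}\frac{(iy)^j}{j!}(\theta/d-a)^j.
\]
Consequently
\[
|\mathcal E(r^ke^{ik\theta})|\lesssim\frac{e^{-\varepsilon kd/\nu}}{\sqrt\nu}\sum_{a,j}\frac{\sqrt{3+|a|+j+kd/\nu}}{(1+|a|)^2\,j!}\lesssim\frac1{\sqrt{\varepsilon\nu}}.
\]
Thus $|\mathcal E(h(re^{i\theta}))|\lesssim(\nW g+1/d)/\sqrt{\varepsilon\nu}$. As nodes take the points $re^{i\theta_k}$, and add further points with argument in $S$ until there are $\nu$. They lie in $\Omega$ by \eqref{inside}. If $h$ vanishes at them, the quadrature sum is zero and the integral equals the error.
\end{proof}

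The nodes contribute at most $2\nu(1-r)/d=2\varepsilon$ to $X$. On $U$ we have $|z-\lambda_0|\ge c_0d/2$, hence
\[
|b(z)|^{-2}-1=\frac{(1-|\lambda_0|^2)(1-|z|^2)}{|z-\lambda_0|^2}\lesssim\frac1\nu.
\]
For $j\le\nu$ and $s\ge\rho$ it follows that
\begin{equation}\label{onU}
|b^jG|^{-1}\lesssim e^\gamma,\qquad|p|\lesssim\frac s{d+|\theta|},\qquad|\zeta-z|\gtrsim d+|\theta|\qquad\text{on }U.
\end{equation}

\subsection{Lower bounds}\label{lower}

\begin{lemma}\label{dual}
Let $\zeta=1$ and $\gamma\ge0$. Let $m_0$, possibly constant, have its zeros in $\Omega\cap\DD$, and let $B_0$ and $L_0$ be the associated quantities. Put
\[
T=L_0+\gamma v(0),\quad\Lambda=1+dL_0+\gamma,\quad s=d\Lambda^{-2/3},\quad\psi=\frac{p^3}{1-z}\Big(\frac{B_0(1)}{B_0G}-1\Big).
\]
If a representative $g$ for $(1,m_0)$ satisfies
\begin{equation}\label{hyp}
\Big|\int_Eh\psi\,dz\Big|\lesssim\Lambda^{-1/3}\big(\nW g+1/d\big),
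\end{equation}
then $\nW g\ge T-K\Lambda^{2/3}/d$.
\end{lemma}

\begin{proof}
On $J$ write $B_0G/B_0(1)=e^{i\varphi}$ with $\varphi(0)=0$. Then $\varphi'(0)=T$. Estimate \eqref{second} also holds for $r=1$, and with \eqref{v} it gives $|\varphi''|\lesssim\Lambda/d^2$ for $|\theta|\le\alpha/2$. Hence
\[
|e^{-i\varphi}-e^{-iT\theta}|\lesssim\Lambda\theta^2/d^2.
\]
This holds on all of $J$, being trivial for $|\theta|\ge\alpha/2$.

Write $T=N+y$ with $N$ an integer and $0\le y<1$, and set
\[
\psi_0=p^3\Big(\sum_{k=1}^Nz^{-k}+yz^{-N-1}\Big)=\frac{p^3}{1-z}\big(z^{-N}(1-y+y/z)-1\big).
\]
The Taylor coefficients of $p^3$ form a probability distribution with mean $3/s$. Therefore
\begin{equation}\label{coef}
0\le\hat\psi_0(k)\le1,\qquad\sum_{k<0}\hat\psi_0(k)\ge T-3/s.
\end{equation}
Since $|1-y+ye^{-i\theta}-e^{-iy\theta}|\le\theta^2$, we have $|\psi-\psi_0|\lesssim|p|^3\Lambda|\theta|/d^2$ on $J$. On $E$ we have $|\psi_0|\lesssim s^3\theta^{-4}$. Using $|h|\lesssim\nW g+1/|\theta|$ we obtain
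\begin{equation}\label{err}
\int_J|h(\psi-\psi_0)|\,d\theta+\int_E|h\psi_0|\,d\theta\lesssim\Lambda^{-1/3}\nW g+\Lambda^{1/3}/d.
\end{equation}

The function $h\psi$ is holomorphic in $\DD$ and bounded away from the point $1$. So its integral over $\TT$, indented into the disk at $1$, is zero. On the same contour the residue at the origin gives
\[
\frac1{2\pi i}\oint h\psi_0\,dz=\sum_{k\ge0}(\hat g(k)-1)\hat\psi_0(-k-1),
\]
which has modulus at least $T-3/s-\nW g$ by \eqref{coef}. Subtract the two integrals and shrink the indentation. This is allowed because $\psi-\psi_0$ is holomorphic at $1$ and vanishes there. From \eqref{hyp} and \eqref{err} we get
\[
T-\nW g\le K\Lambda^{-1/3}\nW g+K\Lambda^{2/3}/d.
\]
We may assume that $\nW g\le T$. Since $T\lesssim\Lambda/d$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}, assertion 2]
Remove the unimodular zeros from $m$. This leaves $L$ unchanged and does not increase $R$, and if no zero remains there is nothing to prove. Apply Lemma~\ref{dual} to the remaining polynomial with $\gamma=0$. On $E$ we have $|\psi|\lesssim s^3\theta^{-4}$, so \eqref{hyp} holds for every representative. Now use Lemma~\ref{rep}.
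\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $\nu=\lfloor n/2\rfloor$ and $j=\lfloor x/x_0\rfloor$. Then $j\le\nu$ if $c$ is small. In Lemma~\ref{dual} take $m_0=(z-\lambda_0)^j$ and $\gamma=\frac12\log n$, so that $\Lambda\asymp x+\ell$. By \eqref{onU}, Lemma~\ref{arc} applies to $\psi$ with
\[
\varepsilon=\frac{c_0}{2\ell},\qquad V\asymp\frac{e^\gamma s^3}{d^4}=\frac{\sqrt n}{d\Lambda^2}.
\]
Let $m$ be $m_0$ times the linear factors belonging to the nodes. Then $x-2\le dL_0\le x$ and $0\le dL-dL_0\le1/\ell$. Every representative for $(1,m)$ satisfies
\[
\Big|\int_Eh\psi\,dz\Big|\lesssim\ell^{1/2}\Lambda^{-2}\big(\nW g+1/d\big),
\]
and hence \eqref{hyp}. Lemmas~\ref{dual} and~\ref{rep} give the assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hilbert}]
Put $Y=(1-M_B)^{-1}$ and $d=\dist(1,\sigma(m))$. The operator $1-M_BM_B^*$ is the compression of the projection onto the constants, so it has rank one. Thus
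\[
Y+Y^*-1=Y(1-M_BM_B^*)Y^*
\]
is positive of rank one. Its trace is $\sum_i(2\operatorname{Re}\frac1{1-\lambda_i}-1)=L$. In an orthonormal basis that makes $Y$ triangular, the off-diagonal part of $Y$ therefore has Hilbert--Schmidt norm at most $L$. Hence
\begin{equation}\label{H}
\max\{1/d,L/2\}\le H(1,m)\le1/d+L.
\end{equation}
With Theorem~\ref{main1} this gives $R(\xi,m)\le(\frac1\pi\log n+K\ell^{1/3})H(1,m)$ for all $\xi\ge1$.

If $(\xi-1)H(\xi,m)\le\pi/(\ell+2\pi)$, the Neumann series gives $H(1,m)\le(1+\pi/\ell)H(\xi,m)$, and the first assertion follows. Otherwise $R(\xi,m)\le1/(\xi-1)\le(\ell/\pi+2)H(\xi,m)$.

For the second assertion use Proposition~\ref{sharp} with $x=0$ and $d=1/n$. Then $R(1,m)\ge n(\frac1\pi\log n-K\ell^{2/3})$, while $H(1,m)\le n(1+1/\ell)$ by \eqref{H}.
\end{proof}

The gap of order $\log n$ between the two bounds of Theorem~\ref{main1} reflects the fine position of the arguments of the eigenvalues. For $x=0$ and $\alpha=\pi/2$ our example consists of $\nu$ points of modulus $r$ in the closed left half-plane, and $R(1,m)\asymp\log n$. Take instead $\nu$ distinct points $rz$ with $z\in E$ and $z^{4\nu}=1$. Choose a smooth $F$ on $\TT$ that equals $1/(1-rz)$ on $E$ and has $\nW F\lesssim1$. Then $\sum_k\hat F(k)(z/r)^{k\bmod4\nu}$ is a representative of norm at most $r^{-4\nu}\nW F\lesssim1$. So the moduli $|\lambda_i|$ and the orders of magnitude of $|1-\lambda_i|$ do not determine the order of $R(1,m)$.

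\section{The resolvent in the closed disk}\label{disk}

We use the notation of Subsection~\ref{gapsec}. For $d=\min_i|1-\zeta\lambda_i|$, Szehr's estimate \cite[Theorem IV.1]{Sz} reads
\begin{equation}\label{szehr}
R(\zeta,m)\le\frac{2n\,(4e|B(\zeta)|^{-2}-1)^{1/2}}{d^{1/2}\,(2n(1-\zeta^2)+\zeta^2d)^{1/2}}\asymp\frac{\sqrt{n\min\{t,n\}}}{d\,|B(\zeta)|}.
\end{equation}
The interior bound in \cite[Section 5]{SZ} is of no smaller order. We show that the correct numerator is $\Phi(X)$, where
\[
\Phi(x)=n^{\omega/2}\Big(\min\{t,x+\ell\}^2+x+\frac\ell t\Big)^{(1-\omega)/2}.
\]

\begin{theorem}\label{main2}
Let $\zeta\in[0,1]$.
\begin{enumerate}
\item If $\deg m\le n$, $\sigma(m)\subset\Omega$ and $m(\zeta)\ne0$, then
\[
R(\zeta,m)\le K\,\frac{\Phi(X)}{d\,|B(\zeta)|}.
\]
\item If $\alpha\le\alpha_0<\pi$ and $1\le x\le2n$, then some such $m$ satisfies $X\le x$, $|B(\zeta)|\ge e^{-x/t}$ and
\[
R(\zeta,m)\ge c\,\frac{\Phi(x)}{d\,|B(\zeta)|}.
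\]
\end{enumerate}
The constant $K$ is absolute, and $c$ depends only on $\alpha_0$.
\end{theorem}

For $\zeta<1$, \eqref{XB} allows us to replace $X$ by $\min\{2n,2t\log(1/|B(\zeta)|)\}$. The bound then uses exactly the data in \eqref{szehr}, and assertion~2 shows that this form is optimal too. We make no claim of optimality for $x<1$, nor uniformly as $\alpha\to\pi$, when the spectrum collapses to the point $-1$.

Even the crudest choice $X\le2n$ gives
\[
R(\zeta,m)\lesssim\frac{\sqrt n+\min\{t,n\}}{d\,|B(\zeta)|}.
\]
This never exceeds the order of \eqref{szehr}, and for $t=\sqrt n$ it is smaller by a factor $n^{1/4}$. When $X$ and $t$ are bounded, the exponent of $n$ falls from $1/2$ to $\omega/2$. We state the case $\zeta=0$ separately.

\begin{corollary}\label{inverse}
Fix $\alpha\in(0,\pi)$. Let $A$ be an $n\times n$ matrix with $\sup_k\|A^k\|\le C$, $|\det A|\ge1/e$ and spectrum in $\{\operatorname{Re}\lambda\le\cos\alpha\}$. Then
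\[
\|A^{-1}\|\le KC\sqrt n\,\Big(\frac{\log(en)}n\Big)^{\alpha/(2\pi)}.
\]
For every $n$ this order is attained by a contraction for an induced norm.
\end{corollary}

For a spectrum in the left half-plane, for instance, the exact order is $(n\log n)^{1/4}$.

\begin{proof}[Proof of Theorem~\ref{main2}, assertion 1]
For $\zeta=1$ the claim follows from Theorem~\ref{main1}. Let $\zeta<1$, and let $K_1\ge2$ be a large absolute constant.

Suppose first that $t\ge K_1(X+\ell)$. Then $|1-\lambda_i|\ge|1-\zeta\lambda_i|-\rho\ge|1-\zeta\lambda_i|/2$. So \eqref{gbound}, with $d/2$ in place of $d$, gives a representative for $(1,m)$ of norm $\lesssim(X+\ell)/d$. For large $K_1$ we may apply \eqref{neumann} and get $R(\zeta,m)\lesssim(X+\ell)/d$. This suffices, since $\Phi(X)\ge(X+\ell)t^{-\omega}\gtrsim X+\ell$.

Suppose now that $t<K_1(X+\ell)$, so that $\min\{t,X+\ell\}\asymp t$. Put $M_0=t^2+X+\ell/t$. Apply Lemma~\ref{constr} with $\tau=t$ and $\gamma=\frac12\log^+(n/M_0)$. Then $s=\rho$ and $M\le M_0$. Consider the representative
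\[
g=\frac{1-f/f(\zeta)}{\zeta-z}=\frac1{\zeta-z}-\frac1{f(\zeta)}\Big(z^N\frac{f_J}{\zeta-z}+\frac{f\one_E}{\zeta-z}\Big).
\]
On $\TT$ we have $\nW{1/(\zeta-z)}=1/\rho\le\sqrt{M_0}/d$. Both terms in the bracket have norm $\lesssim\sqrt{M_0}/d$: the first by (iii) and Lemma~\ref{carlson} with $\mu=M_0/t^2$, the second by (ii). By (i),
\[
d\,|B(\zeta)|\nW g\lesssim\sqrt{M_0}\,\max\{1,n/M_0\}^{\omega/2}.
\]
Finally $M_0\le4nt^2$, so $(M_0/n)^{\omega/2}\lesssim1$. The right-hand side is therefore $\lesssim n^{\omega/2}M_0^{(1-\omega)/2}\asymp\Phi(X)$.
\end{proof}

The lower bound needs an estimate for oscillatory integrals over $J$. As with the factor $1-z^2$ in \cite{SZ}, we use an amplitude that vanishes at the inflection points of the phase.

\begin{lemma}\label{osc}
Let $\zeta<1$, $\alpha\le\alpha_0$, $s=\rho$, $\gamma\ge0$, and let $j\ge0$ be an integer. There is a rational function $a$ with $|a|\le1$ on $\overline\DD$ and $|a(\zeta)|\gtrsim1$ such that $\psi=ap^4/(b^jG)$ satisfies
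\[
\sup_{k\in\mathbb Z}\Big|\int_Jz^k\psi\,dz\Big|\lesssim\frac d{\sqrt{t^2+j+(1-\omega)\gamma/t}}.
\]
\end{lemma}

\begin{proof}
Put $Y=(j+(1-\omega)\gamma/t)/d^2$. For any $a$ with $|a|\le1$ the integrals are $\lesssim\int|p|^4\,d\theta\lesssim d/t$. If $J$ is empty or $Y=0$, take $a=1$. Otherwise it remains to obtain the bound $Y^{-1/2}$.

On $J$ we have $b^jG=e^{i\varphi}$, where $\varphi''$ is the restriction of
\[
w(\theta)=j\,\frac{2|\lambda_0|(1-|\lambda_0|^2)\sin(\theta_0-\theta)}{|e^{i\theta}-\lambda_0|^4}+\gamma\,\frac{\sin\alpha\,\sin\theta}{\pi(\cos\theta-\cos\alpha)^2}.
\]
On the arc $I=\{\eta\rho/4\le\theta\le\eta\rho/2\}$ we have $\eta d/2\le\theta_0-\theta\le\pi-2\eta$, and both denominators are $\lesssim d^4$. By \eqref{geo},
\[
w\gtrsim j/d^2+\gamma\alpha\rho/d^4\gtrsim Y\qquad\text{on }I.
\]
The harmonic measure of $I$ at $\zeta$ is $\gtrsim1$.

The function $w$ is a quotient of real trigonometric polynomials of degree at most $4$. By the Fej\'er--Riesz theorem there is a rational $a$ of degree at most $8$, without zeros in $\DD$ or poles in $\overline\DD$, such that
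\[
|a|^2=\frac{w^2}{w^2+Y^2}\qquad\text{on }\TT.
\]
Compose $a$ with a disk automorphism that sends $0$ to $\zeta$. The result has the form
\[
a(\zeta)\prod_{i=1}^8\frac{1-u_iz}{1-u_i'z},\qquad|u_i|,|u_i'|\le1,
\]
and has modulus $\gtrsim1$ on an arc of length $\gtrsim1$. Some point of this arc is at distance $\gtrsim1$ from all $\overline{u_i'}$. Evaluating there shows that $|a(\zeta)|\gtrsim1$.

Apart from finitely many points, $J$ is the union of
\[
J_0=\{z\in J:|w|\ge Y\},\qquad J_l=\{z\in J:2^{-l}Y\le|w|<2^{1-l}Y\}\quad(l\ge1).
\]
Each of these sets consists of a bounded number of intervals. On $J_l$ we have $|ap^4|\lesssim2^{-l}$. The variation of $ap^4$ on each interval obeys the same bound, because its real and imaginary parts are rational of bounded degree and so have boundedly many intervals of monotonicity.

Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} states that
\[
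\Big|\int e^{i\phi}F\Big|\lesssim\delta^{-1/2}\Big(\sup|F|+\int|F'|\Big)
\]
on any interval where $|\phi''|\ge\delta$. So $J_l$ contributes $\lesssim2^{-l}(2^{-l}Y)^{-1/2}$, uniformly in $k$. Summing over $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}, assertion 2]
Call $m$ \emph{admissible} if it satisfies the hypotheses of assertion~1, $X\le x$ and $|B(\zeta)|\ge e^{-x/t}$. Write $\mathcal R(m)=d\,|B(\zeta)|R(\zeta,m)$ and $y=\min\{t,x+\ell\}$.

\emph{Step 1: some admissible $m$ has $\mathcal R(m)\gtrsim y$.} The polynomial $z-e^{i\alpha}$ is admissible and has $\mathcal R=1$. So we may assume that $y$ exceeds a large constant. Then $t$ and $n$ are large, and $d_1=|1-e^{i\alpha}|$ lies in $[d/2,2d]$.

Take $m$ from Proposition~\ref{sharp} at the point $1$, with distance $d_1$ and parameter $x_1=\delta\min\{x,t\}$. Here $\delta\le\frac1{32}$ is a constant so small that the proposition applies. Since $\ell$ is large,
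\[
R(1,m)\gtrsim(x_1+\ell)/d\gtrsim y/d.
\]
By \eqref{neumann} and Lemma~\ref{rep}, $R(\zeta,m)\ge\frac12\min\{1/\rho,R(1,m)\}\gtrsim y/d$.

The zeros lie in $\Omega(1,\alpha)\subset\Omega$. From $|1-\zeta\lambda|\ge|1-\lambda|/2$ we get $X\le8(x_1+1/\ell)\le\frac12\min\{x,t\}$. Each term of the sum in \eqref{XB} is at most $4/t\le\frac12$. Hence $\log(1/|B(\zeta)|)\le2X/t\le\min\{x/t,1\}$. So $m$ is admissible and $\mathcal R(m)\gtrsim y$.

\emph{Step 2: if $\zeta<1$ and $n\ge2$, some admissible $m$ has $\mathcal R(m)+t\ge c_1\Phi(x)$.} Let $\varepsilon\le c_0/2$ be a small constant and set
\[
\nu=\lfloor n/2\rfloor,\quad j=\lfloor\varepsilon x\rfloor\le\nu,\quad M=t^2+x+(1-\omega)\frac\ell t,\quad\gamma=\frac12\log^+\frac nM.
\]
Take $\psi$ from Lemma~\ref{osc}. By \eqref{onU}, Lemma~\ref{arc} applies with $V\asymp e^\gamma t^{-4}$. Let $m$ be $(z-\lambda_0)^j$ times the linear factors belonging to the nodes.

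Then $X\le4\varepsilon x$. Each node $\lambda$ has $1-|b_\lambda(\zeta)|^2\le4\varepsilon/\nu\le1/(2\nu)$, so $|B(\zeta)|\asymp|b(\zeta)|^j$. All factors of $|B(\zeta)|$ are bounded below independently of $\varepsilon$. The identity in \eqref{XB} thus gives $\log(1/|B(\zeta)|)\lesssim X/t$, and we fix $\varepsilon$ so small that $m$ is admissible.

Since $\ell\le1+2\gamma+\log M$ and $\log M\le M/2$, we have $M\lesssim t^2+j+(1-\omega)\gamma/t$. Since $M\le4nt^2$, we also have $V/\sqrt\nu\lesssim M^{-1/2}$.

Let $g$ be a representative. The only pole of $h\psi$ in $\DD$ is $\zeta$, with residue $\psi(\zeta)$. On $\TT$ we have $\nW h\le\nW g+t/d$. Lemmas~\ref{osc} and~\ref{arc} give
\[
2\pi|\psi(\zeta)|\le\Big|\int_Jh\psi\,dz\Big|+\Big|\int_Eh\psi\,dz\Big|\lesssim\frac{d\nW g+t}{\sqrt M}.
\]
On the other hand $|\psi(\zeta)|\gtrsim e^{\gamma\omega}|b(\zeta)|^{-j}\gtrsim(n/M)^{\omega/2}/|B(\zeta)|$. By Lemma~\ref{rep},
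\[
\mathcal R(m)+t\gtrsim n^{\omega/2}M^{(1-\omega)/2}\ge(1-\omega)^{(1-\omega)/2}\,\Phi(x)\gtrsim\Phi(x).
\]

\emph{Step 3: conclusion.} If $n=1$, then $\Phi(x)\lesssim1\le y$. If $t>x+\ell$, then $n^{\omega/2}\lesssim1$ by \eqref{geo}, so $\Phi(x)\lesssim y$. The same is true if $t\le x+\ell$ and $\Phi(x)\le2t/c_1$. Step~1 settles these cases, and Step~2 settles the remaining one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{inverse}]
For $\zeta=0$ we have $d=t=1$ and $\omega=1-\alpha/\pi$. The minimal polynomial satisfies $|B(0)|\ge|\det A|\ge1/e$, so $X\le2$ by \eqref{XB}. Assertion~1 of Theorem~\ref{main2} gives the bound. For optimality take $x=1$ in assertion~2. The contraction of Lemma~\ref{rep} has determinant of modulus $|B(0)|\ge1/e$. Its $\ell^\infty$-direct sum with minus an identity matrix has dimension $n$.
\end{proof}

\section{Stability of Markov chains}\label{markov}

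We conclude with the application considered in \cite[Section V]{Sz}. Let $T$ be a stochastic matrix or a quantum channel with a unique stationary state $\varrho$, acting on a space of dimension $n$. Let $T^\infty$ be the spectral projection for the eigenvalue $1$, and put $A=T-T^\infty$. The powers of $A$ are bounded by $2$ in the $1\to1$ norm. A stationary state $\tilde\varrho$ of a perturbed chain $\tilde T$ satisfies
\[
(1-A)(\tilde\varrho-\varrho)=(\tilde T-T)\tilde\varrho.
\]
Theorem~\ref{main1} therefore gives the following.

\begin{corollary}
With $\lambda_i$ the zeros of the minimal polynomial of $T-T^\infty$,
\[
\|\tilde\varrho-\varrho\|_1\le K\Big(\sum_i\frac{1-|\lambda_i|^2}{|1-\lambda_i|^2}+\frac{\log(en)}{\min_i|1-\lambda_i|}\Big)\|\tilde T-T\|_{1\to1}.
\]
\end{corollary}

The corresponding factor in \cite{Sz} has order $n/\min_i|1-\lambda_i|$. Here each eigenvalue adds at most $2/|1-\lambda_i|$ to the sum, and the inverse spectral gap is multiplied only by the logarithm of the dimension.

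\end{document}
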